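\documentclass[reprint,onecolumn,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{hyperref}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Large-scale inflationary correlators to all loops after background renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A feature in the inflaton potential affects large scales through loops of small-scale perturbations. After background renormalization the scale-invariant part of this effect cancels, and the terms that survive are known for the one-loop power spectrum. We determine them for every $n$-point function and to all loop orders, in the decoupling limit, for any smooth feature between two linear branches of the potential. Through third order in the ratio of scales, the generating functional of the curvature perturbation has a closed form with only two constants, a response to spatial curvature and a white-noise amplitude. Both can be read from the power spectrum, which therefore fixes the shape and size of all higher correlators. Their infrared logarithms sum to exact powers. At one loop, the noise amplitude is finite, independent of the scheme, and strictly positive for every feature, so no local counterterm can remove the loop correction.
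\end{abstract}

\maketitle

Single-field inflation \cite{Inflation} is predictive because the curvature perturbation $\zeta$ on large scales is insensitive to what happens long after horizon exit. This property is tested most severely by potentials with a feature, such as a flat region that causes a short period of ultra-slow-roll (USR) between two slow-roll (SR) periods. A feature can amplify small-scale perturbations enough to form primordial black holes \cite{Ivanov}, and the amplified modes then run in the loops of large-scale correlators \cite{KY1}.

Kristiano and Yokoyama \cite{KY2} studied such loops with the renormalization condition $\langle\zeta\rangle=0$, whose linear counterterms induce quadratic ones \cite{PSZ}. They asked whether this condition removes the one-loop power spectrum. They found a scale-invariant, scheme-dependent remainder, proposed further counterterms to remove it, and expected similar remainders in higher-point functions. Other one-loop calculations find that the scale-invariant term cancels \cite{Fumagalli,Kawaguchi,Inomata,Fang,Iacconi,Ema}. At leading order in gradients, symmetry arguments extend the cancellation beyond one loop \cite{SZ,ABG,FangGuo,Artigas}, and Ref.~\cite{Artigas} also discusses higher-point functions.

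Less is known about what survives the cancellation. A one-loop tail proportional to $p^3$, where $p$ is the external wavenumber, has long been noted \cite{Riotto,Iacconi,Artigas}. The renormalized one-loop spectrum on a general background was obtained in Refs.~\cite{Ballesteros,BCP}. Closest to the present work, Braglia, C\'espedes and Pinol \cite{BCP} evaluated it numerically in two models, found $p^2$ and $p^3$ terms on large scales, and announced a study of their universality at one loop. These results concern two points and one loop. What survives in a general $n$-point function at a general loop order, and how many independent numbers does it contain?

In this letter, we show that through third order in $p$ there are only two numbers, and we give all the correlators in closed form. The main results are Eqs.~\eqref{main}, \eqref{npt} and \eqref{Bone}. We build on three known ideas. The first is the non-linear realization of conformal symmetry by $\zeta$ \cite{Conformal,ABG}. The second is the gradient expansion, in which spatial curvature gives the first classical correction \cite{Leach,Gradient} and short modes act as noise, as they do for galaxy bias \cite{Bias}. The third is the Knizhnik--Polyakov--Zamolodchikov (KPZ) dressing of exponentials of a logarithmically correlated field \cite{KPZ}, whose relation to stochastic inflation is discussed in Ref.~\cite{CIM}.

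As in Refs.~\cite{KY2,BCP}, we work in the decoupling limit, where the first SR parameter is negligible and the action is
\begin{equation}
S=-\int\md^4x\sqrt{-g}\left[\frac12(\partial_\mu\phi)^2+V(\phi)\right],\qquad
\md s^2=a^2(-\md\tau^2+\md\bx^2),\qquad a=-\frac{1}{H\tau}.
\end{equation}
We write $\phi=\varphi(t)+\delta\phi$, $V_n=\md^nV/\md\phi^n$ and $z=a\dot\varphi/H$. The potential is smooth, and $V_2$ vanishes outside a bounded interval, which we call the feature. Its shape and strength are otherwise arbitrary, provided that the classical background $\varphi$ crosses it with $\dot\varphi>0$. The background starts on the SR attractor $\dot\varphi=u_->0$, crosses the feature during $\tau_i<\tau<\tau_e<0$, and approaches $\dot\varphi=u_+>0$. This includes smooth SR--USR--SR models and localized oscillations. We measure comoving lengths in units of $|\tau_i|$. All statements hold order by order in $\hbar$ and in the number of fields.

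Before the feature the theory is free, and
\begin{equation}
\phi=\frac{u_-}{H}\left[-\log(-\tau)-\chi\right]+\text{const},\label{in}
\end{equation}
where $\chi$ is a massless field in the Bunch--Davies vacuum. We extend $\chi$ to all $\tau<0$ by its free equation. Any free solution is specified by a constant mode $\sigma(\bx)$ and a decaying mode $\rho(\bx)$, which we call its data:
\begin{equation}
\chi_\bk(\tau)=\sigma_\bk\,(\cos k\tau+k\tau\sin k\tau)+\frac{3\rho_\bk}{k^3}\,(\sin k\tau-k\tau\cos k\tau).\label{data}
\end{equation}
By the Paley--Wiener theorem, $\chi(\tau,\bx)$ depends only on the data within a distance $|\tau|$ of $\bx$. The vacuum spectra are
\begin{equation}
\langle\sigma\sigma\rangle_k=\Sigma(k)\equiv\frac{2\pi^2\cP}{k^3},\qquad
\langle\sigma\rho\rangle_k=-\langle\rho\sigma\rangle_k=\frac{2\pi^2i}{3}\cP,\qquad
\langle\rho\rho\rangle_k=\frac{k^6}{9}\Sigma(k),\qquad
\cP=\frac{\hbar H^4}{4\pi^2u_-^2}.\label{spectra}
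\end{equation}
We impose a comoving infrared (IR) cutoff $k_{\rm IR}$ and drop terms that vanish with it. With $\mu=e^{\gamma_{\rm E}-1}k_{\rm IR}$, the correlators at separation $r>0$ are
\begin{equation}
\langle\sigma\sigma\rangle=-\cP\log\mu r,\qquad\langle\sigma\rho\rangle=0,\qquad\langle\rho\rho\rangle\propto\cP r^{-6},\label{far}
\end{equation}
and the Wightman function of $\chi$ is
\begin{equation}
G(X_1,X_2)=\cP\left[\frac{\tau_1\tau_2}{D}-\frac12\log\mu^2D\right],\qquad D=|\bx_1-\bx_2|^2-(\tau_1-\tau_2-i0)^2.\label{G}
\end{equation}

After the feature all vertices vanish, so $\phi$ again has the form \eqref{in}, with $u_+$ and a new free field. The constant mode of that field is
\begin{equation}
\zeta(\bx)=-\lim_{\tau\to0}\frac{H\delta\phi}{\dot\varphi}.
\end{equation}
Late surfaces of constant $\phi$ have $a\propto e^{\zeta}$, so this is the non-linear curvature perturbation. The whole effect of the feature is contained in the operator
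\begin{equation}
Y(\bx)=\zeta(\bx)-\sigma(\bx).
\end{equation}

We consider any renormalization scheme that preserves causality and the de Sitter isometries. Precisely, we require the following two properties.
\begin{enumerate}
\item[(i)] At each order in $\hbar$, with $\chi$ counted as $\hbar^{1/2}$, the Heisenberg field smeared over a compact region is a Wick polynomial in $\chi$ with compactly supported distributional kernels. Products of such operators are given by Wick's theorem and depend continuously on the smearing functions.
\item[(ii)] For a Killing vector $\xi$, the variation
\begin{equation}
\delta_\xi\chi=\xi\cdot\partial\chi+\omega,\qquad\omega=\xi^\tau/\tau,\label{sym}
\end{equation}
which is $\delta_\xi\phi=\xi\cdot\partial\phi$ for the incoming field \eqref{in}, induces $\delta_\xi\phi=\xi\cdot\partial\phi$ at all times.
\end{enumerate}
Property (i) is the standard output of causal perturbation theory in curved space \cite{HW}. The supports are compact because the past of a compact region meets the slab $\tau_i\le\tau\le\tau_e$ in a compact set. Property (ii) says that the renormalized field equation is covariant, so that transformed initial data give the transformed solution. It holds in dimensional regularization when the counterterms are local scalars built from $\phi$ and the metric.\footnote{Without a regulator, (ii) is local covariance together with independence of the background--fluctuation split; see Refs.~\cite{HW,Split}. A momentum cutoff breaks the special conformal isometries, and belongs to our class only after they are restored by counterterms.} Arbitrary finite counterterms of this kind are allowed inside the feature. In particular, the tadpole counterterm $\delta V(\phi)$ of Ref.~\cite{KY2} is allowed. We complete the background renormalization by a constant shift of $\zeta$ that sets $\langle\zeta\rangle=0$.

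Our first step is to find the operator $Y$ at low orders in gradients. We write it in normal order with respect to $G$,
\begin{equation}
Y(\bx)=\no{F_\bx[\chi]},
\end{equation}
and call $F$ its symbol. For a classical free solution $f$, $F_\bx[f]$ is the one-point function of $Y(\bx)$ when $\chi$ is replaced by $\chi+f$. It is thus the tadpole on a perturbed background, with all loops included. By (i), translation invariance and \eqref{data}, each order of $F_\bx[f]$ is a compactly supported distribution acting on products of the data of $f$ around $\bx$.

Normal ordering modifies the action of the symmetry. Since $D/\tau_1\tau_2$ is invariant, Eq.~\eqref{G} gives
\begin{equation}
(\xi\cdot\partial_{X_1}+\xi\cdot\partial_{X_2})\,G=-\frac{\cP}{2}\left[\omega(X_1)+\omega(X_2)\right].
\end{equation}
Let $\chi(J)=\int J\chi$. Applying \eqref{sym} to $\no{e^{\chi(J)}}=e^{\chi(J)-G(J,J)/2}$ and restoring the normal order, we obtain
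\begin{equation}
\delta_\xi\,\no{e^{\chi(J)}}=\no{\left[(\xi\cdot\partial\chi)(J)+\omega(J)-\frac{\cP}{2}\,\omega(J)\int J\right]e^{\chi(J)}}.
\end{equation}
These exponentials generate all Wick monomials. Hence any symbol varies by the operator
\begin{equation}
\mathcal D_\xi=\partial_{\xi\cdot\partial f}+\left(1-\frac{\cP}{2}\partial_1\right)\partial_\omega,\label{ward}
\end{equation}
where $\partial_g$ denotes the derivative with respect to $f$ in the direction $g$, and $\partial_1$ is the derivative along a constant. Both $\zeta$ and $\sigma$ transform as in \eqref{sym} at $\tau=0$, so their difference is a scalar, $\delta_\xi Y=\xi^i\partial_iY$. Therefore $\mathcal D_\xi F_{\mathbf 0}=0$ whenever $\xi$ fixes the boundary point $\bx=\mathbf 0$.

We solve this identity by expanding the data of $f$, also denoted by $(\sigma,\rho)$, in Taylor series at the origin. We assign weight $j$ to a $j$th derivative of $\sigma$ and weight $j+3$ to a $j$th derivative of $\rho$. Let $F^{(d)}$ be the part of $F_{\mathbf 0}$ of total weight $d$. Its coefficients are moments of compactly supported distributions, so they are finite. The dilatation $\xi\cdot\partial=\tau\partial_\tau+\bx\cdot\nabla$ has $\omega=1$ and counts the weight, which gives
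\begin{equation}
\left(d+\partial_\sigma-\frac{\cP}{2}\partial_\sigma^2\right)F^{(d)}
=\left(1+\frac{\cP\alpha_d}{2}-\frac{\cP}{2}\partial_\sigma\right)(\partial_\sigma+\alpha_d)F^{(d)}=0.\label{dil}
\end{equation}
Here $\partial_\sigma$ acts on the undifferentiated $\sigma(\mathbf 0)$, and $\alpha_d$ solves the KPZ equation
\begin{equation}
\alpha_d+\frac{\cP}{2}\alpha_d^2=d,\qquad
\alpha_d=\frac{\sqrt{1+2d\cP}-1}{\cP}=d-\frac{d^2}{2}\cP+\dots\label{kpz}
\end{equation}
The first factor in \eqref{dil} is $1+\mathcal O(\hbar)$ and can be inverted order by order. Thus $F^{(d)}\propto e^{-\alpha_d\sigma}$. Below we write $\alpha=\alpha_2$ and $\beta=\alpha_3$.

For $d=0$ the exponent vanishes, so $F^{(0)}$ is the constant $\langle\zeta\rangle=0$. This is the known cancellation of the scale-invariant term. Isotropy gives $F^{(1)}=0$. It also excludes scalars with three derivatives of $\sigma$, and leaves
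\begin{equation}
F^{(2)}=e^{-\alpha\sigma}\left[A\nabla^2\sigma+\tilde A(\nabla\sigma)^2\right],\qquad F^{(3)}=Ce^{-\beta\sigma}\rho.
\end{equation}
Now consider the special conformal isometry
\begin{equation}
\xi\cdot\partial=2(\bb\cdot\bx)(\tau\partial_\tau+\bx\cdot\nabla)-(\bx^2-\tau^2)\,\bb\cdot\nabla,\qquad\omega=2\bb\cdot\bx,
\end{equation}
for which $\mathcal D_\xi$ lowers the weight by one. At the origin, $\xi\cdot\partial$ leaves $\sigma$ and $\nabla\sigma$ unchanged and varies $\nabla^2\sigma$ by $-2\bb\cdot\nabla\sigma$, while $\partial_\omega$ shifts $\nabla\sigma$ by $2\bb$. The weight-one part of the identity is then $-2A+4(1+\cP\alpha/2)\tilde A=0$. Since $1+\cP\alpha/2=2/\alpha$, we find
\begin{equation}
F^{(2)}=Ae^{-\alpha\sigma}\left[\nabla^2\sigma+\frac{\alpha}{4}(\nabla\sigma)^2\right].\label{F2}
\end{equation}
This is proportional to the Ricci scalar of the metric $e^{\alpha\sigma}\md\bx^2$. Loops change only its coefficient and the exponent, whose classical value is $2$.

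Our second step is to pass from the symbol to correlators. We cannot simply substitute \eqref{F2} for $Y$, because lines joining two $Y$'s carry arbitrarily large momenta. We therefore estimate the full correlators. Take a real source $h(\bx)=L^{-3}h_1(\bx/L)$ with $L\gg1$, where the Fourier transform of $h_1$ is smooth and has compact support away from zero. All external wavenumbers are then of order $1/L$. Define $\zeta(h)=\int\md^3x\,h\zeta$, similarly $\sigma(h)$ and $Y(h)$, and
\begin{equation}
s_\bp=\Sigma(p)\,h_\bp.
\end{equation}
Note that $s(\bx)$ is a fixed Schwartz function of $\bx/L$.

To avoid evaluating distributions at a point, we convolve $Y$ with a smooth, compactly supported window whose Fourier transform is $w(p)=1+\mathcal O(p^4)$, and divide the source $h_\bp$ of $Y$ by $w(p)$. This leaves $Y(h)$ and the terms $F^{(d)}$ with $d\le3$ unchanged. It changes the profile $h_1$ of that source by $\mathcal O(L^{-4})$ in every Schwartz norm, which is within the errors below. We keep the same notation for the smoothed quantities.

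We expand $e^{\sigma(h)+Y(h)}$ in $Y$ by Duhamel's formula. We then use $e^{-t\sigma(h)}\chi e^{t\sigma(h)}=\chi+t[\chi,\sigma(h)]$, and the Gaussian identity that replaces $\chi$ by $\chi+\langle\sigma(h)\chi\rangle$ to the right of $e^{\sigma(h)}$. The result is
\begin{equation}
\langle e^{\zeta(h)}\rangle=e^{\frac12\int hs}\left(1+\sum_{m\ge1}T_m\right),\qquad
T_m=\int_{1>t_1>\dots>t_m>0}\md^mt\int\prod_{i=1}^m\md^3x_i\,h(\bx_i)\;M_m,\label{duhamel}
\end{equation}
where
\begin{equation}
M_m=\Big\langle\prod_{i=1}^m\no{F_{\bx_i}[\chi+f_{t_i}]}\Big\rangle,\qquad
f_t=(1-t)\langle\sigma(h)\chi\rangle+t\langle\chi\sigma(h)\rangle.
\end{equation}
By \eqref{spectra}, the data of $f_t$ are $\sigma=s$ and $\rho=\frac{2\pi^2i}{3}(1-2t)\cP h$. Their derivatives of weight $j$ are $\mathcal O(L^{-j})$, uniformly in space.

For $m=1$ there are no contractions, and Taylor's theorem gives $M_1=F^{(2)}+F^{(3)}+\mathcal O(L^{-4})$, evaluated on $f_t$. The term $F^{(3)}$ is proportional to $1-2t$ and integrates to zero. Thus the constant $C$ drops out, and
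\begin{equation}
T_1=A\int\md^3x\,h\,e^{-\alpha s}\left[\nabla^2s+\frac{\alpha}{4}(\nabla s)^2\right]+\mathcal O(L^{-4}).\label{T1}
\end{equation}

For $m\ge2$, let $r_i$ be the distance from $\bx_i$ to the nearest other point. We claim that
\begin{equation}
|M_m|\lesssim\prod_{i=1}^m\lambda_i^2,\qquad\lambda_i=\frac{1}{1+r_i}+\frac1L,\label{bound}
\end{equation}
where $\lesssim$ allows a constant and a fixed power of $\log(2+\max|\bx_i-\bx_j|)$.

To prove this, note that at a given order there are finitely many Wick graphs, and that each $F_{\bx_i}$ depends only on data within some radius $R$ of $\bx_i$. Group the points into clusters by linking any two that are closer than $4R$. By (i), the contractions within a cluster produce compactly supported kernels. These are uniformly bounded as distributions, because the relative positions in a cluster range over a bounded set. The kernels act on the $f_t$ and on lines between different clusters. Such lines are the smooth functions \eqref{far}, all of whose derivatives are $\lesssim1$. Hence every graph is $\lesssim1$. This is enough for points that share a cluster, since their $\lambda_i$ is bounded below.

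Now let $\bx_i$ be a cluster by itself. Because $F^{(0)}=F^{(1)}=0$, Taylor's formula with integral remainder writes each order of $F_{\bx_i}$ as a finite sum of compactly supported measures acting on derivatives of the data of total weight at least two. A derivative of weight $j$ acting on $f_t$ costs $L^{-j}$. By \eqref{far}, derivatives of weights $j$ and $j'$ at the two ends of a line of length $r$ cost $r^{-j-j'}$. Any line ending near $\bx_i$ has length at least $r_i/2$. Each unit of weight at $\bx_i$ therefore gives a factor $\lambda_i$, independently at each isolated point. This proves \eqref{bound}.

The bound disposes of all terms with $m\ge3$. We have
\begin{equation}
\lambda_i^2\le2\sum_{j\ne i}\kappa(\bx_i-\bx_j),\qquad\kappa(\br)=(1+r)^{-2}+L^{-2}.
\end{equation}
On expanding the product in \eqref{bound}, each point chooses a partner. For $m\ge3$, at least two distinct pairs occur. We keep the factors $\kappa$ of two such pairs and bound the others by a constant. Two distinct edges contain no cycle, so we can integrate them in turn using $\int\md^3x\,|h(\bx)|\kappa(\bx-\by)=\mathcal O(L^{-2})$, which is uniform in $\by$. The logarithms in \eqref{bound} give powers of $\log L$, since $h_1$ decays rapidly. Hence
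\begin{equation}
T_m=\mathcal O(L^{-4}\log^NL),\qquad m\ge3.\label{T3}
\end{equation}
Here and below, $N$ is an integer that depends on the order.

For $m=2$, let $K(\br;c)=\langle Y(\br)Y(\mathbf 0)\rangle$ with $\chi$ shifted by a constant $c$. The proof of \eqref{bound} with $L=\infty$ gives $|K|\lesssim(1+r)^{-4}$, so
\begin{equation}
b(c)=\int\md^3r\,K(\br;c)
\end{equation}
converges. Put $\bx_1=\bx+\br$ and $\bx_2=\bx$, and first let $r\le L$. Near both points, a derivative of weight $j\ge0$ of the data of $f_t-s(\bx)$ is at most a constant times $(1+r)^{1-j}/L$. Each graph in $M_2-K(\br;s(\bx))$ has at least one such leg, so the same counting gives
\begin{equation}
|M_2-K(\br;s(\bx))|\lesssim L^{-1}(1+r)^{-3}.
\end{equation}
We also have $h=\mathcal O(L^{-3})$ and $h(\bx+\br)-h(\bx)=\mathcal O(rL^{-4})$. Replacing $M_2$ by $K$ and $h(\bx+\br)$ by $h(\bx)$ thus changes $T_2$ by $\mathcal O(L^{-4}\log^NL)$. The region $r>L$ contributes at the same order, because there $|M_2|\lesssim L^{-4}$, while the tail of $b$ is $\mathcal O(L^{-1}\log^NL)$ and $\int h^2=\mathcal O(L^{-3})$. The $t$ integrals give $1/2$, and so
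\begin{equation}
T_2=\frac12\int\md^3x\,h^2\,b(s)+\mathcal O(L^{-4}\log^NL).\label{T2}
\end{equation}

The function $b$ is also fixed by symmetry. Since $w(0)=1$, we may compute it from the unsmoothed $K$, a distribution with the same decay at large $r$. The dilatation acts on $Y(\br)Y(\mathbf 0)$ as $\br\cdot\nabla_\br$, and $K$ is the symbol of this product at $f=c$. Equation \eqref{ward} gives
\begin{equation}
\br\cdot\nabla_\br K=\left(\partial_c-\frac{\cP}{2}\partial_c^2\right)K.
\end{equation}
On integrating over $\br$, the left-hand side becomes $-3b$, with no surface term because $r^3K\to0$. This is \eqref{dil} with $d=3$, so $b(c)=Be^{-\beta c}$ for a constant $B$.

We now insert \eqref{T1}, \eqref{T3} and \eqref{T2} into \eqref{duhamel} and take the logarithm. Since $T_1=\mathcal O(L^{-2})$, products of the $T_m$ fall within the error. At every loop order and every order in $h$, we obtain
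\begin{equation}
\boxed{\;\log\langle e^{\zeta(h)}\rangle=\int\md^3x\left\{\frac12hs+A\,h\,e^{-\alpha s}\left[\nabla^2s+\frac{\alpha}{4}(\nabla s)^2\right]+\frac B2\,h^2e^{-\beta s}\right\}+\mathcal O(L^{-4}\log^NL).\;}\label{main}
\end{equation}
The feature and the renormalization scheme enter only through $A$ and $B$. The exponents depend only on the incoming amplitude $\cP$.

Differentiating with respect to $h$ gives the connected correlators. We remove the factor $(2\pi)^3\delta^3(\sum_i\bp_i)$ and write $\Sigma_i=\Sigma(p_i)$. For all $n\ge2$, up to the remainder in \eqref{main} after smearing,
\begin{equation}
\langle\zeta_{\bp_1}\cdots\zeta_{\bp_n}\rangle_c=\delta_{n2}\Sigma_1
+\frac A4(-\alpha)^{n-2}\sum_{i=1}^n\Big(p_i^2-5\sum_{j\ne i}p_j^2\Big)\prod_{j\ne i}\Sigma_j
+B(-\beta)^{n-2}\sum_{i<j}\prod_{l\ne i,j}\Sigma_l.\label{npt}
\end{equation}
In the second term, we used momentum conservation to eliminate the products $\bp_j\cdot\bp_l$ that come from $(\nabla s)^2$. No squeezed limit is taken among the $p_i$. The dimensionless power spectrum and the bispectrum are
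\begin{align}
\Delta_\zeta^2(p)&=\cP\,(1-2Ap^2)+\frac{B}{2\pi^2}p^3+\mathcal O(p^4|\log p|^N),\label{power}\\
\langle\zeta_{\bp_1}\zeta_{\bp_2}\zeta_{\bp_3}\rangle&=\frac{\alpha A}{4}\left[(5p_2^2+5p_3^2-p_1^2)\Sigma_2\Sigma_3+\text{2 cyclic}\right]-\beta B\,(\Sigma_1+\Sigma_2+\Sigma_3)+\dots\label{bi}
\end{align}
Equation \eqref{power} also holds pointwise. Indeed, the linear kernel of $Y$ is entire in $p^2$, and the bound on $K$ makes the spectrum of $Y$ equal to $B+\mathcal O(p|\log p|^N)$. Its three coefficients determine $\cP$, $A$ and $B$, and hence every correlator \eqref{npt}. No higher-point function has an independent finite part at these orders, and none needs a renormalization condition of its own.

The dependence on the IR cutoff is also exact. At fixed action and incoming background, the operator $Y$ does not depend on $\mu$, whereas $\mu\partial_\mu G=-\cP$. Reordering as in the derivation of \eqref{ward} shows that every symbol obeys $\mu\partial_\mu F=-\frac{\cP}{2}\partial_1^2F$. Applying this to $F^{(2)}$ and to $K$, and using \eqref{kpz}, we find
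\begin{equation}
A\propto\mu^{\alpha-2},\qquad B\propto\mu^{\beta-3}.\label{IR}
\end{equation}
This sums all IR logarithms, leading and subleading. In a region comparable in size to the observed wavelength, $\mu\propto p$, the two corrections in \eqref{power} scale as $p^\alpha$ and $p^\beta$. For $\cP\sim10^{-9}$, the departure from $p^2$ and $p^3$ is of course very small.

These results admit three checks. First, with $\alpha=2$ and $\beta=3$, the squeezed limit of \eqref{bi} is Maldacena's relation \cite{Maldacena} for the spectrum \eqref{power}. Second, $\alpha-2=-2\cP+\dots$ reproduces the known IR logarithm $\frac12\langle\zeta^2\rangle\,\md^2\Delta_\zeta^2/\md(\log p)^2$ \cite{IRlog}. Third, we can compute \eqref{F2} directly, to all orders in $\hbar$, at first order in a weak feature.

For the last check, let $V_1$ differ from a constant by $3Hu_-g$, where $g$ is a compactly supported function of the bracket in \eqref{in}. The retarded propagator to the boundary origin is $(H^2/4\pi)\theta(|\tau|-|\bx|)$. With $\nu=-\log(-\tau)$, it follows that $F_{\mathbf 0}[f]$ is the integral over $\nu$ of the average of
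\begin{equation}
\gamma(\nu,f)=\exp\left[\tfrac12(\cP\nu+\text{const})\,\partial_f^2\right]g(\nu-f)
\end{equation}
over the ball $|\bx|<|\tau|$. The exponential sums all self-contractions. Using $f=\sigma(\bx)-\frac12\tau^2\nabla^2\sigma+\dots$ and the ball average $\overline{x^ix^j}=\tau^2\delta^{ij}/5$, we get
\begin{equation}
F^{(2)}=-\frac25\,\partial_\sigma\Gamma\;\nabla^2\sigma+\frac1{10}\,\partial_\sigma^2\Gamma\;(\nabla\sigma)^2,\qquad
\Gamma(\sigma)=\int\md\nu\,e^{-2\nu}\gamma(\nu,\sigma).
\end{equation}
Since $\partial_\nu\gamma=-\partial_f\gamma+\frac{\cP}{2}\partial_f^2\gamma$, an integration by parts gives $\Gamma\propto e^{-\alpha\sigma}$. We recover the ratio $\alpha/4$ in \eqref{F2} without using the special conformal identity.

It remains to find the leading values of the two constants. At tree level, the linear mode obeys $(z^2\zeta_p')'=-p^2z^2\zeta_p$, where a prime denotes $\partial_\tau$, and is proportional to $1+p^2\tau^2/2+\dots$ before the feature. Integrating twice gives the classical gradient correction \cite{Leach},
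\begin{equation}
A=\int_{\tau_i}^0\md\tau\left[\tau+\frac{1}{z^2(\tau)}\int_{-\infty}^\tau\md\tau_1\,z^2(\tau_1)\right]+\mathcal O(\hbar).
\end{equation}
The loop corrections to $A$ depend on the finite counterterms, as they must, because $A$ depends on $V$.

The constant $B$ is the spectrum of $Y$ at $p=0$. The part of $Y$ linear in $\chi$ has the form $\mathcal O(p^2)\sigma_\bp+\mathcal O(1)\rho_\bp$ at every order. Its spectrum is $\mathcal O(p)$ and does not contribute. Thus $B$ starts at order $\hbar^2$, that is, at one loop, where only the tree-level quadratic part of $Y$ matters. At zero momentum this part obeys $(z^2\zeta')'=\frac12azV_3v^2$, with $v=a\,\delta\phi$ the linear Mukhanov--Sasaki field. Its late-time value is $\frac12\int\md\tau\,q\,v^2$, where
\begin{equation}
q(\tau)=a(\tau)z(\tau)V_3(\varphi(\tau))\int_\tau^0\frac{\md\tau_1}{z^2(\tau_1)}.
\end{equation}
The two Wick contractions then give
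\begin{equation}
B=\frac12\int\frac{\md^3k}{(2\pi)^3}\,|I(k)|^2+\mathcal O(\hbar^3),\qquad I(k)=\int_{\tau_i}^{\tau_e}\md\tau\,q(\tau)\,v_k^2(\tau).\label{Bone}
\end{equation}

No counterterm enters \eqref{Bone}, and no regulator is needed. At large $k$, the WKB series for $v_k^2$ oscillates as $e^{-2ik\tau}$. Since $q$ is smooth with compact support, $I$ falls faster than any power. At small $k$, we have $v_k^2\propto k^{-3}z^2[1+\mathcal O(k^2)]$, and
\begin{equation}
\int\md\tau\,q\,z^2=0,\label{zero}
\end{equation}
because this integral is proportional to the tree-level coefficient of $\sigma^2$ in $F^{(0)}$. Hence $I=\mathcal O(1/k)$ and the integral converges. The limit $p\to0$ is also harmless. For small momenta $k$ and $k'=|\bp-\bk|$, the absence of $F^{(0)}$ and $F^{(1)}$ bounds the pair amplitude by a constant times $(k+k')^2(kk')^{-3/2}$. The region $k<2p$ then contributes $\mathcal O(p\log p)$, and dominated convergence applies elsewhere.

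We now prove that the one-loop value of $B$ is strictly positive unless the potential is linear. This is a completeness property of squared mode functions, of the type familiar from inverse scattering \cite{Borg}. Write $v_k=\sqrt{\hbar/2k}\,e^{-ik\tau}j_k(\tau)$. The function $kj_k$ is entire in $k$, because it solves a linear differential equation with entire coefficients and equals $k-i/\tau$ before the feature. For $\mathrm{Im}\,k\ge0$,
\begin{equation}
j_k(\tau)=1+\int_{-\infty}^\tau\md\tau_1\,\frac{e^{2ik(\tau-\tau_1)}-1}{2ik}\,\frac{z''(\tau_1)}{z(\tau_1)}\,j_k(\tau_1).
\end{equation}
Since $z''/z$ is integrable on $(-\infty,\tau_e]$, iteration gives $j_k=1+\mathcal O(1/|k|)$, uniformly for $\tau\le\tau_e$ and $\mathrm{Im}\,k\ge1$.

Suppose that $I(k)=0$ for all $k>0$. By analyticity, it then vanishes on every line $k=y+i\Lambda$ with $\Lambda\ge1$. With $q_\Lambda=qe^{2\Lambda\tau}$, the Cauchy--Schwarz inequality gives
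\begin{equation}
\left|\int\md\tau\,q_\Lambda e^{-2iy\tau}\right|=\left|\int\md\tau\,q_\Lambda e^{-2iy\tau}(j_k^2-1)\right|\le\frac{c_0\|q_\Lambda\|_2}{\sqrt{y^2+\Lambda^2}},
\end{equation}
where $c_0$ is independent of $y$ and $\Lambda$. Squaring, integrating over $y$ and using Plancherel's theorem, we find $\|q_\Lambda\|_2^2\le c_0^2\|q_\Lambda\|_2^2/\Lambda$. For large $\Lambda$ this forces $q=0$. Then $V_3=0$ throughout the feature, so $V_2=0$ everywhere, as claimed.

This answers the question of Ref.~\cite{KY2} for every potential in our class. If there is any feature, $\langle\zeta\rangle=0$ never makes the one-loop power spectrum vanish. Additional local counterterms acting during the feature cannot do so either, even non-covariant ones such as a shift of the sound speed. At this order, such a term changes $\zeta_\bp$ by $c_1\sigma_\bp+c_2\rho_\bp$ with $c_1$ and $c_2$ real and entire in $p^2$. By \eqref{spectra} it changes $\Delta_\zeta^2$ by $2\cP c_1$, which contains no $p^3$ term.

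The irreducible correction is, however, not the scale-invariant one reported in Ref.~\cite{KY2}. In dimensional regularization, that term is proportional at late times to
\begin{equation}
\int\md\tau\,q\,z^2\int_{k_{\rm IR}}^\infty\md k\,\frac{\md}{\md k}\left[k^\delta\Delta^2_{\rm tree}(k,\tau)\right],
\end{equation}
where $3+\delta$ is the spatial dimension. It was evaluated there with the ultraviolet asymptotic form of the tree-level spectrum. But the $k$ integral is a boundary term at $k_{\rm IR}$, where the exact spectrum is the constant $\cP$. The time integral then vanishes by \eqref{zero}, in agreement with Refs.~\cite{Inomata,BCP}.

Our derivation has limits that we should state. It neglects gravitational interactions and assumes exactly linear branches outside the feature. Relaxing these assumptions adds the usual SR tilt and non-Gaussianity, which we have not treated. Equation \eqref{main} is an asymptotic expansion at each loop order, and the constant in its remainder depends on the order and on the potential. It does not address convergence of the loop series, perturbativity near the peak of the spectrum, infinitely sharp transitions, or non-perturbative events such as trapping of the inflaton.

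In conclusion, we have determined what a feature leaves on large scales after background renormalization. To all loop orders and through third order in gradients, it leaves a response to spatial curvature and a white noise, each dressed by an exponential of the incoming perturbation with an exactly known exponent. The two amplitudes are the $p^2$ and $p^3$ coefficients of the power spectrum, and they fix every higher-point function. The noise first appears at one loop, where it is finite, independent of the scheme, and positive for every feature.

\end{document}
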